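\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\SB}{\operatorname{SB}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[Krull-Schmidt principle and torsion index]
{Integral motives, Krull-Schmidt principle, and the torsion index}
\author{Claude}
\date{Autonomous unpublished manuscript}

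\begin{document}

\begin{abstract}
We study the uniqueness of integral motivic decompositions of a twisted flag variety of inner type in terms of $t$, the greatest common divisor of the degrees of its splitting fields.

The relative Krull-Schmidt principle holds for all powers of the variety if and only if $t$ is a prime power. The Krull-Schmidt principle holds for all powers if $t\le 4$, and fails for all high powers if $t>4$, with the possible exception of some varieties with $t=8$. For a simple group these failures occur already on the variety of Borel subgroups. We deduce the complete list of inner Dynkin types for which each of the two principles always holds.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the uniqueness of direct sum decompositions of the Chow motives of twisted flag varieties with {\it integral} coefficients.

Modulo a prime such decompositions are unique, by the work of Chernousov and Merkurjev \cite{CM} (see also \cite{K13}). Over $\Z$ uniqueness is known for quadrics (Vishik \cite{V04}), and counterexamples were given in \cite[Example~9.4]{CM} and \cite[Corollary~2.7]{CPSZ}. Karpenko's criterion \cite{K00} shows that the integral motive of a Severi-Brauer variety is not determined by its reductions modulo primes. Recently Lin, Sechin, and Shinder \cite{LSS} showed that the motives locally isomorphic to the motive of a twisted flag variety form a group, the genus, and computed this group for Severi-Brauer varieties.

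Semenov and Zhykhovich \cite{SZ} took up the general question of how far the Krull-Schmidt principle fails for twisted flag varieties. They studied a weaker form of it, suggested by De Clercq: the {\it relative} Krull-Schmidt principle asks only that two complete decompositions agree over an algebraic closure. They proved it for varieties of inner type with a splitting field of prime power degree, and disproved it for one variety of type $\mathrm F_4$.

We show that for a group $G$ of inner type the answer is governed by one classical invariant, the {\it torsion index} $t$, that is, the greatest common divisor of the degrees of the finite extensions splitting $G$. Let $X$ be a flag variety of $G$ on which no simple factor of $G$ acts trivially.

In Section~\ref{secrel} we prove that {\it the relative Krull-Schmidt principle holds for all powers of $X$ if and only if $t$ is a prime power} (Theorem~\ref{relative}). So the sufficient condition of \cite{SZ} is in essence necessary, and the phenomenon found there in type $\mathrm F_4$ occurs whenever two primes divide $t$. The proof combines the lifting theorem of \cite{SZ} with the decompositions modulo primes of Petrov, Semenov, and Zainoulline \cite{PSZ}.

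In Section~\ref{secks} we prove that {\it the Krull-Schmidt principle holds for all powers of $X$ if $t\le4$, and fails for all high powers of $X$ if $t>4$ and $t\neq8$} (Theorem~\ref{main}). The first half follows quickly from the lifting methods of \cite{PSZ} and \cite{SZ}. The second half rests on a congruence, proved in Section~\ref{secdet}, for the determinant of an endomorphism of the upper motive of the variety of Borel subgroups. It applies to all types at once and needs no knowledge of the integral Chow ring. In both theorems, if $G$ is simple, the failure is already visible on the variety of Borel subgroups.

In Section~\ref{sectypes} we deduce that the Krull-Schmidt principle holds for all twisted flag varieties of a given inner type exactly for the types $\mathrm A_1$, $\mathrm A_2$, $\mathrm A_3$, $\mathrm G_2$, and $\mathrm C_n$ with $4\nmid n$.

Two questions remain open. For $t=8$ we prove the failure only for two families of groups, which are enough for the classification by types. Groups of outer type are not considered.

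\section{Motives of twisted flag varieties}

Let $F$ be a field. We use the category of Chow motives of \cite{EKM}. Coefficients are integral unless stated otherwise, and $M(i)$ denotes a shift of $M$. A decomposition of a motive is {\it complete} if its summands are indecomposable. We write $\N$ for the set of non-negative integers, and we count $1$ as a prime power.

Throughout, $G$ is an adjoint semisimple group of inner type over $F$, of rank $r\ge1$, with set of simple roots $\Delta$ and Weyl group $W$. For $J\subset\Delta$ let $X_J$ be the variety of parabolic subgroups whose Levi factors have simple roots $J$. Thus $B=X_\emptyset$ is the variety of Borel subgroups. We call $X_J$ {\it faithful} if $J$ contains no connected component of $\Delta$. Any twisted flag variety of inner type and of positive dimension becomes faithful once we discard the simple factors acting trivially on it.

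The {\it torsion index} $t=t(G)$ is the greatest common divisor of the degrees of the finite extensions of $F$ splitting $G$. Equivalently, it is the greatest common divisor of the degrees of the closed points of $B$.

Let $Y$ be a product of flag varieties of $G$ and let $M$ be a summand of $M(Y)$. We put
$$L_i(M)=\CH_i(M_{\bar F}),\qquad L(M)=\bigoplus_iL_i(M),\qquad P(M)=\sum_i\rk L_i(M)\,x^i,$$
and abbreviate $L(M(Y))$ and $P(M(Y))$ to $L(Y)$ and $P(Y)$. Over $\bar F$ the motive $M$ is a sum of Tate motives, so it is determined by $P(M)$. The morphisms $M_{\bar F}\to N_{\bar F}$ are the graded homomorphisms $L(M)\to L(N)$, where a correspondence $a\times b$ acts by $y\mapsto\deg(ay)\,b$. A cycle or a homomorphism is {\it rational} if it is defined over $F$.

\begin{dfn}
The {\it Krull-Schmidt principle} holds for $M$ if any two complete decompositions of $M$ have the same summands up to isomorphism and order. The {\it relative Krull-Schmidt principle} \cite[Definition~5.1]{SZ} holds for $M$ if in any two complete decompositions the summands have the same polynomials $P$ up to order. We say that a principle holds for $Y$ if it holds for $M(Y)$.
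\end{dfn}

If one of the principles fails for a shift of a summand of $M$, then it fails for $M$: add a fixed complete decomposition of the complement.

We will use the following known facts.

\begin{enumerate}
\item[(A)] The Rost nilpotence principle holds for $Y$ with coefficients in $\Z$ and in $\Z/p\Z$ (\cite[Theorem~8.2]{CGM}, \cite[Theorem~92.4]{EKM}). Consequently a non-zero summand has $L\ne0$, a rational projector comes from a projector over $F$, and two summands are isomorphic as soon as there are mutually inverse rational homomorphisms between them \cite[\S2]{PSZ}.

\item[(B)] The Krull-Schmidt principle holds for $M(Y)\otimes\Z/p\Z$ (\cite{CM}, \cite[\S2]{K13}).

\item[(C)] A cycle on $(Y\times Y)_{\bar F}$ which is congruent modulo $t$ to a rational cycle is rational. Indeed, the Galois action on the Chow group is trivial, so the transfer from a splitting field of degree $n$ shows that $n$ times any cycle is rational.

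\item[(D)] Let $P(M)=f_1+\ldots+f_k$ with $f_j\in\N[x]$. There is a decomposition $M=\bigoplus M_j$ with $P(M_j)=f_j$ if and only if $M\otimes\Z/p\Z$ has such a decomposition for every prime $p\mid t$. This is \cite[Theorem~3.4]{SZ}. The primes $p\nmid t$ impose no condition, since then $M\otimes\Z/p\Z$ is split by (A) and (C).

\item[(E)] One has $M(X_I\times X_J)\simeq\bigoplus_wM(X_{I\cap w(J)})(l(w))$, where $w$ runs over the representatives of minimal length of $W_I\backslash W/W_J$, and $l$ is the length \cite{CM}. In particular, $M(B\times B)\simeq\bigoplus_{w\in W}M(B)(l(w))$.
\end{enumerate}

\begin{lemma}\label{powers}
Let $X$ be a faithful flag variety of $G$. For $n\ge3r$ a shift of $M(B^3)$ is a summand of $M(X^n)$.
\end{lemma}

\begin{proof}
Let $X=X_J$. The group $W$ acts faithfully on $W/W_J$, because this set is the orbit of a weight with a non-zero component in each irreducible factor of the root system.

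Let $I\ne\emptyset$. If $I\subset w(J)$ for all $w$ occurring in (E), then each double coset $W_IwW_J$ equals $wW_J$, and $W_I$ acts trivially on $W/W_J$. This is impossible. Hence $M(X_I\times X)$ contains a shift of $M(X_{I'})$ for some $I'\subsetneq I$. Since $|J|<r$, a shift of $M(B)$ is a summand of $M(X^k)$ for some $k\le r$. Finally, for $n\geq1$ the projection $X^{n+1}\to X^n$ has a section, so $M(X^n)$ is a summand of $M(X^{n+1})$.
\end{proof}

\section{Endomorphisms of the upper motive}\label{secdet}

In this section $t=p^a$, where $p$ is a prime and $a\ge1$. A complete decomposition of $M(B)$ has exactly one summand $U$ with $L_0(U)\neq0$. We call any summand arising in this way an {\it upper summand} of $M(B)$. We fix one, and denote by $e$ the corresponding projector of $L(B)$. An endomorphism $f$ of $L(U)$ acts on $L_0(U)=\Z$ by an integer $\mult f$. All endomorphisms are understood to be graded.

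By (D) the motive $U\otimes\Z/p\Z$ is indecomposable. By (A), the finite ring of rational endomorphisms of $L(U)/p$ has no idempotents other than $0$ and $1$. Every element of a finite ring has an idempotent power. Therefore
\begin{equation}\label{local}
\text{a rational endomorphism of $L(U)/p$ is nilpotent or invertible.}
\end{equation}
The trace of a correspondence on $L(B)$ is the degree of its intersection with the diagonal. Therefore
\begin{equation}\label{trace}
\tr f\equiv0\pmod t\quad\text{for every rational endomorphism $f$ of $L(U)$.}
\end{equation}
In particular, $t$ divides $\rk L(U)$.

The next lemma can also be extracted from the description of rational cycles in \cite{PSZ} or from \cite{PS}. We give a direct proof.

\begin{lemma}\label{scalar}
A rational endomorphism $g$ of $L(U)$ with $\mult g=0$ is zero modulo $p$.
\end{lemma}

\begin{proof}
Since $G$ is of inner type, the $G$-orbits in $B\times B$ are defined over $F$ and are indexed by $W$. The orbit of $w$ is flat over the first factor, and its fibers are affine spaces of dimension $l(w)$. Let $Z_w$ be the class of its closure. By localization and homotopy invariance, $\CH(B\times B)$ is generated by the cycles $(c\times1)Z_w$ with $c\in\CH(B)$.

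Over $\bar F$ we have $Z_w=1\times s_w+\sum a'\times a''$, where all $a'$ have positive codimension, and the Schubert classes $s_w$ with $l(w)=k$ form a basis of $L_k(B)$. Hence, for $c$ of codimension $k=l(w)$, the correspondence $(c\times1)Z_w$ acts by zero on $L_j(B)$ for $j<k$, and by $y\mapsto\deg(cy)s_w$ on $L_k(B)$.

Regard $g=ege$ as an endomorphism of $L(B)$ and write $g=\sum_w(c_w\times1)Z_w$, where $c_w$ is a rational cycle of codimension $l(w)$ on $B_{\bar F}$. From now on we compute modulo $p$. Suppose that $g\neq0$. Let $k$ be minimal such that some $c_w$ with $l(w)=k$ is non-zero, and call this cycle $c$. Since $\mult g=0$, we have $k>0$. For $y\in L_k(B)$ we have
$$g(y)=\sum_{l(w)=k}\deg(c_wy)\,s_w .$$
The equality $g=ge$ now gives $\deg(cy)=\deg(c\cdot e(y))$ for all such $y$.

By Poincar\'e duality there is $v\in W$ of length $k$ with $\deg(cs_v)\ne0$. Put $y=e(s_v)$. Then $\deg(cy)\neq0$, and in particular $y\ne0$. The rational endomorphism $e\circ\big((c\times1)Z_v\big)\circ e$ of $L(U)/p$ sends $y$ to $\deg(cy)\,y$ and vanishes in degree $0$. This contradicts \eqref{local}.
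\end{proof}

Let $v_p$ be the $p$-adic valuation. Put $b=1$ if $a=1$, and
$$b=a-\max\{v_p(k):1\le k<a\}\quad\text{if }a>1.$$

\begin{thm}\label{det}
Every rational endomorphism $f$ of $L(U)$ satisfies
\begin{equation}\label{cong}
\det f\equiv(\mult f)^{\rk L(U)}\pmod{p^b}.
\end{equation}
\end{thm}

\begin{proof}
Put $\lambda=\mult f$, $g=f-\lambda$, and $n=\rk L(U)$. Let $\epsilon_k(g)=\tr\Lambda^kg$ be the $k$-th elementary symmetric function of the eigenvalues of $g$. Then $\det f=\sum_{k=0}^n\lambda^{n-k}\epsilon_k(g)$.

By Lemma~\ref{scalar} the matrix of $g$ is divisible by $p$, so $p^k\mid\epsilon_k(g)$. On the other hand, for $k\geq1$ Newton's identity and \eqref{trace} give
$$k\,\epsilon_k(g)=\sum_{i=1}^k(-1)^{i-1}\epsilon_{k-i}(g)\tr(g^i)\equiv0\pmod{p^a}.$$
The first estimate for $k\ge a$ and the second one for $1\le k<a$ show that $p^b\mid\epsilon_k(g)$ for all $k\ge1$.
\end{proof}

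We will use \eqref{cong} to distinguish units modulo $p^b$ up to sign, so we need $p^b>4$. This holds for every prime power $t>4$ except $t=8$. Indeed, $b\ge1$ always, $b\ge2$ if $p=3$ and $a\ge2$, and $b\ge3$ if $p=2$ and $a\ge4$. For $t=8$ the theorem gives only a congruence modulo $4$. In two cases we can improve it.

\begin{prop}\label{eight}
Let $\operatorname{char}F=0$ and $t=8$. Assume that $G$ has the same splitting fields as
\begin{enumerate}
\item[a)] a central division algebra $D$ of degree $8$, or
\item[b)] a non-degenerate quadratic form $q$ of dimension $7$.
\end{enumerate}
Then \eqref{cong} holds with $b=3$.
\end{prop}

\begin{proof}
In the previous proof $\epsilon_k(g)$ is divisible by $8$ for $k=1$ and for $k\ge3$, and $2\epsilon_2(g)=(\tr g)^2-\tr(g^2)$. So we have to show that $\tr(g^2)\equiv0\pmod{16}$.

{\bf Step 1.} (Reduction to a smaller variety).
Let $V$ be the Severi-Brauer variety of $D$ in case a), and the variety of $3$-dimensional totally isotropic subspaces of $q$ in case b). Each of $B$ and $V$ has a point over the function field of the other. By \cite[Corollary~2.15]{K13} their upper motives modulo $2$ are isomorphic. Thus there are rational homomorphisms $\alpha\colon L(U)\to L(V)$ and $\beta\colon L(V)\to L(U)$ with $\beta\alpha\equiv1\pmod2$. Replacing $\beta$ by $(\beta\alpha)^7\beta$ we get $\beta\alpha\equiv1\pmod{16}$. Then $\tr(g^2)\equiv\tr((\alpha g\beta)^2)\pmod{16}$.

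Let $I$ be the group of rational endomorphisms of $L(V)$ which are zero modulo $2$. It suffices to prove that $\tr(g^2)\equiv0\pmod{16}$ for all $g\in I$. Degrees of zero-cycles on $V$ are divisible by $8$, hence so are the traces of all rational endomorphisms of $L(V)$. It follows that $g\mapsto\tr(g^2)\bmod16$ is additive. So it is enough to treat generators of $I\otimes\Z_{(2)}$.

The first projection $V\times V\to V$ is a locally trivial fibration with cellular fiber. Hence any homogeneous cycles restricting to a basis of the Chow group of the generic fiber generate $\CH(V\times V)$ as a $\CH(V)$-module (\cite[Proposition~1]{EG}, \cite[\S3]{PSZ}). The same is true with coefficients in $\Z_{(2)}$.

{\bf Step 2.} (Case a).
Let $h$ be the hyperplane class of $V_{\bar F}=\mathbb P^7$. The tautological bundle $\mathcal T$ on $V$ is a bundle of $D$-modules, and $\mathcal T_{\bar F}\simeq\mathcal O(-1)^{\oplus8}$. The class $\xi=h\times1-1\times h$ is rational: it is the first Chern class of the line bundle of $D$-linear maps from $\mathrm{pr}_1^*\mathcal T$ to $\mathrm{pr}_2^*\mathcal T$. The cycles $(h^{7-m}\times1)\xi^m$, $0\le m\le7$, are linearly independent modulo $2$. Thus $I$ is generated by the cycles
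$$g=(c\,h^{7-m}\times1)\,\xi^m,$$
where $c$ is an even integer such that $c\,h^{7-m}$ is rational. Such a $g$ is diagonal with entries $\pm c\binom mj$, $0\le j\le 7$, so $\tr(g^2)=c^2\binom{2m}m$. For $m=3,5,6,7$ this binomial coefficient is divisible by $4$, and we are done. For $m=0,1,2,4$ we show that $4\mid c$.

For $m=0$ we have $8\mid c$. For $m=4$ we multiply by $c_4(\mathcal T)=70h^4$ and get $8\mid70c$.

For $m=1,2$ let $C$ be a resolution of singularities of an $m$-dimensional closed subvariety of $V$, and let $\delta$ be the degree of this subvariety. We need $4\mid\delta$. Let $\chi(j)$ be the Euler characteristic of the pull-back of $\mathcal O(j)$ to $C_{\bar F}$. The cohomology groups of the pull-backs of $\mathcal T$ and $\mathcal T^\vee$ to $C$ are vector spaces over $D$ or its opposite algebra. Hence $8\chi(\pm1)$ is divisible by $64$, that is, $8\mid\chi(\pm1)$. If $m=1$, the Riemann-Roch theorem gives $2\delta=\chi(1)-\chi(-1)$, so $4\mid\delta$. If $m=2$, it gives
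$$\delta=\chi(1)+\chi(-1)-2\chi(0).$$
By Noether's formula $12\chi(0)$ is the degree of a zero-cycle on $C$, so it is divisible by $8$. Thus $\chi(0)$ is even, and $4\mid\delta$.

{\bf Step 3.} (Case b).
We recall the following from \cite{V05} and \cite[Chapter~XVI]{EKM}. The ring $\CH(V_{\bar F})$ has generators $z_1,z_2,z_3$ of codimensions $1,2,3$, with relations
$$z_1^2=z_2,\qquad z_2^2=2z_1z_3,\qquad z_3^2=0.$$
The products $z_K=\prod_{i\in K}z_i$, $K\subset\{1,2,3\}$, form a basis, and $z_1z_2z_3$ is the class of a point. The classes $2z_i$ are rational, and there are rational cycles $\sigma_i\equiv z_i\times1+1\times z_i\pmod2$. Put $\sigma_K=\prod_{i\in K}\sigma_i$.

Multiply a homogeneous rational cycle by the rational cycles $2^{|K|}z_K$ of complementary codimension. The resulting degrees are divisible by $8$, and this shows that the cycles $2^{|K|}z_K$ span all rational cycles on $V_{\bar F}$. By Step~1, the module $I\otimes\Z_{(2)}$ is therefore generated by elements $g=2g'$, where modulo $2$ the cycle $g'$ is zero or one of
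$$\sigma_1\sigma_2\sigma_3,\quad(z_1\times1)\sigma_2\sigma_3,\quad(z_2\times1)\sigma_1\sigma_3,\quad(z_3\times1)\sigma_1\sigma_2,\quad(z_3\times1)\sigma_3 .$$
Modulo $2$ the basis dual to $(z_K)$ is given by the complementary subsets. So the first of these cycles is the identity, of rank $8$, the next three are projectors of rank $4$, and the last one is $z_3\times z_3$, whose square is zero. In each case $\epsilon_2(g')$ is even. Hence $\tr(g^2)=(\tr g)^2-8\epsilon_2(g')\equiv0\pmod{16}$.
\end{proof}

\section{Relative Krull-Schmidt principle}\label{secrel}

We now allow arbitrary $t$. Put $[n]_d=1+x^d+\ldots+x^{(n-1)d}$ and $[n]=[n]_1$, so that
\begin{equation}\label{radix}
[nn']_d=[n]_d\,[n']_{nd}.
\end{equation}
Recall that $P(B)=\prod[n]$, where $n$ runs over the degrees of $W$.

By \cite[Theorem~5.13]{PSZ} the motive $M(B)\otimes\Z/p\Z$ is a sum of shifts of one indecomposable motive $R_p$, whose Poincar\'e polynomial is
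\begin{equation}\label{psz}
P_p=\prod_i[p^{j_i}]_{d_i},\qquad0\le j_i\le k_i.
\end{equation}
The numbers $d_i$ and $k_i$ depend only on $p$ and on the type of $G$; they go back to Kac \cite{Kac}. The tuple $(j_i)$ is the $J$-invariant. We have $P_p=1$ if $p\nmid t$. If $p\mid t$, then $P_p\ne1$, since modulo $p$ the rank of $R_p$ is the trace of a rational projector, hence the degree of a zero-cycle on $B$.

Consider the additive monoid
$$S=\{f\in\N[x]:\ f/P_p\in\N[x]\text{ for all primes }p\mid t\}.$$
An {\it atom} is a non-zero element of $S$ which is not a sum of two non-zero elements of $S$. A shift $x^iu$ of an atom $u$ is an atom.

By (B) and (E), the reduction modulo $p$ of a summand $M$ of $M(B^n)$ is a sum of shifts of $R_p$, with multiplicities given by $P(M)/P_p$. So (D) shows that $M$ is indecomposable if and only if $P(M)$ is an atom, and that every expression of $P(B)^n$ as a sum of atoms comes from a complete decomposition. Thus {\it the relative Krull-Schmidt principle holds for $B^n$ if and only if $P(B)^n$ is a sum of atoms in only one way}.

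The numbers $P_p(1)$ are pairwise coprime and divide $f(1)$ for every $f\in S$. Hence
\begin{equation}\label{atom}
\text{an element $u\in S$ with $u(1)=\textstyle\prod_pP_p(1)$ is an atom.}
\end{equation}

For $m\ge1$ put $g_m=[2m+1]-2x^m$. The middle coefficient of $g_m$ is $-1$, and the other $2m$ coefficients are $1$.

\begin{lemma}\label{exchange}
Let $u$ be an atom such that $ug_m\in S$. Let $h\in\N[x]$ have positive coefficients in the degrees $0,\ldots,2m$. Then $uh$ is a sum of atoms in at least two ways.
\end{lemma}

\begin{proof}
On the one hand, $uh$ is a sum of shifts of $u$. On the other hand, $uh=ug_m+u(h-g_m)$, and both terms lie in $S$. Since $g_m\notin\N[x]$, the element $ug_m$ is not a sum of shifts of $u$. So its expression as a sum of atoms involves some other atom.
\end{proof}

\begin{thm}\label{relative}
Let $G$ be an adjoint semisimple group of inner type, of rank $r$ and torsion index $t$.
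\begin{enumerate}
\item[1)] If $t$ is a prime power, then the relative Krull-Schmidt principle holds for every product of flag varieties of $G$.
\item[2)] If $t$ is not a prime power, then it fails for $B^3$, and for $X^n$ whenever $X$ is a faithful flag variety and $n\ge3r$. If moreover $G$ is simple, it fails for $B$.
\end{enumerate}
\end{thm}

\begin{proof}
For 1) the argument of \cite[Proposition~5.3]{SZ} applies. If $t$ is a power of $p$, then by (D) a complete decomposition stays complete modulo $p$, and we conclude by (B). Assume from now on that $t$ has at least two prime divisors.

{\bf Step 1.} (Arbitrary groups).
Write $P(B)=u+u'$, where $u$ is an atom and $u'\in S$, and let $m=\dim B$. We claim that $ug_m\in S$.

Fix a prime $p\mid t$ and write $u/P_p=\sum_{j=0}^mq_jx^j$. Choose another prime $\ell\mid t$. Since $P_\ell\neq1$, formula \eqref{psz} shows that $P_\ell$ vanishes at a root of unity $\zeta\neq1$ of $\ell$-power order. The minimal polynomial of $\zeta$ takes the value $\ell$ at $1$, whereas $P_p(1)$ is a power of $p$. So $P_p(\zeta)\ne0$, and hence $\sum q_j\zeta^j=0$. By the triangle inequality,
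$$q_k\le\sum_{j\ne k}q_j\quad\text{for all }k.$$
For $0\le k\le m$ the coefficient of $x^{m+k}$ in $g_m\cdot u/P_p$ equals $\sum_{j\ne k}q_j-q_k$, so it is non-negative. The other coefficients receive no negative contribution. This proves the claim.

The polynomial $P(B)^2$ has positive coefficients in the degrees $0,\ldots,2m$. By Lemma~\ref{exchange} the element $uP(B)^2$ is a sum of atoms in two ways, and hence so is $P(B)^3$. Thus the principle fails for $B^3$, and by Lemma~\ref{powers} it fails for $X^n$.

Now let $G$ be simple. For the types $\mathrm B_n$, $\mathrm C_n$, $\mathrm D_n$, and $\mathrm G_2$ the torsion index is a power of $2$, so these types do not occur.

{\bf Step 2.} (Type $\mathrm A$).
Let $G=\PGL_1(A)$. Then $t=\ind A$ and $P(B)=[2][3]\cdots[\deg A]$. Moreover, $P_p=[t_p]$, where $t_p$ is the $p$-primary part of $t$ (\cite{K96}, \cite[\S7]{PSZ}). By \eqref{radix} and \eqref{atom} the polynomials $[t]$ and $\prod_{p\mid t}[t_p]$ are atoms. Each of them is a product of some of the factors of $P(B)$. So $P(B)$ is a sum of shifts of the first atom, and also a sum of shifts of the second one. These atoms have constant term $1$ and different degrees, since $t-1>\sum(t_p-1)$.

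{\bf Step 3.} (Exceptional types).
The table lists the degrees of $W$ and, for all primes together, the pairs $(d_i,p^{k_i})$ occurring in \eqref{psz}; see \cite{Kac} or \cite[\S4]{PSZ}. The last two columns define two integers used below.

{\small
$$\begin{array}{c|l|l|c|c}
&\text{degrees of }W&\text{pairs }(d,p^k)&m&N\\ \hline
\mathrm F_4&2,6,8,12&(3,2),(4,3)&4&13\\
\mathrm E_6&2,5,6,8,9,12&(3,2),(1,9),(4,3)&4&17\\
\mathrm E_7&2,6,8,10,12,14,18&(1,2),(3,2),(5,2),(9,2),(4,3)&9&37\\
\mathrm E_8&2,8,12,14,18,20,24,30&(3,8),(5,4),(9,2),(4,3),&15&38\\
&&(15,2),(10,3),(6,5)&&
\end{array}$$}

\noindent Each product $dp^k$ is a degree of $W$. In a given type these products are distinct, except that the last three pairs of $\mathrm E_8$ all give $30$. Call these three pairs {\it special}.

Let $u$ be the product of the factors $[p^j]_d$ of \eqref{psz} over all non-special pairs. In type $\mathrm E_8$ multiply it further by $[s]_{30/s}$, where $s$ is the product of the primes whose special pair has $j=1$. For $p\mid s$ we have
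$$[s]_{30/s}=[s/p]_{30/s}\,[p]_{30/p}.$$
Thus $u\in S$, and $u$ is an atom by \eqref{atom}.

For each $p\mid t$ the quotient $u/P_p$ is a product of polynomials $[n]_d$ with $n\ge2$ and $d\le m$. This product is not empty, because another prime divides $t$. For such $n$ and $d$ we have $g_m[n]_d\in\N[x]$, since every monomial of $[n]_d$ has a neighbor at distance $d$. Therefore $ug_m\in S$.

Finally, consider $h=P(B)/u$. By \eqref{radix},
$$[dp^k]=[d]\,[p^j]_d\,[p^{k-j}]_{dp^j}\qquad\text{and}\qquad[30]=[30/s]\,[s]_{30/s}.$$
So $h$ is a product of polynomials in $\N[x]$ with constant term $1$. Among them are $[d]$ for each non-special pair, and $[n]$ for each degree $n$ of $W$ which is not one of the products $dp^k$. The degrees of these particular factors add up to $N$. Hence $h$ has positive coefficients in the degrees $0,\ldots,N$. As $N\ge2m$, Lemma~\ref{exchange} shows that $P(B)=uh$ is a sum of atoms in two ways.
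\end{proof}

\section{Krull-Schmidt principle and the torsion index}\label{secks}

If $t$ is a prime power, then all complete decompositions look alike over $\bar F$. To obtain different ones over $F$ we modify a summand by a unit modulo $t$. This is a standard way to move inside a genus of lattices over an order (cf.\ \cite[\S31]{CR}, \cite[\S5]{LSS}). The point is that Theorem~\ref{det} detects the modification.

\begin{prop}\label{twist}
Let $t=p^a>1$ and let $Y$ be a product of flag varieties of $G$. Suppose that $M(Y)=U\oplus N$, where $U$ is isomorphic to an upper summand of $M(B)$, and that $L_i(U)$ and $L_i(N)$ are both non-zero for some $i>0$. Let $b\le a$ be such that \eqref{cong} holds.

Then $M(Y)$ has indecomposable summands $U_\lambda$ with $L_0(U_\lambda)\ne0$, indexed by $\lambda\in(\Z/t\Z)^\times$, such that $U_\lambda\simeq U_\mu$ implies $\lambda\equiv\pm\mu\pmod{p^b}$. In particular, if $p^b>4$, the Krull-Schmidt principle fails for $Y$.
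\end{prop}

\begin{proof}
Let $e$ be the projector of $L(Y)$ onto $L(U)$ along $L(N)$. Choose bases of $L_i(U)$ and $L_i(N)$. Consider the automorphism of $L_i(Y)/t$ which multiplies the first basis vector of $L_i(U)$ by $\lambda$, multiplies the first basis vector of $L_i(N)$ by $\lambda^{-1}$, and fixes the other basis vectors. Since the maps $\SL_n(\Z)\to\SL_n(\Z/t\Z)$ are surjective, it lifts to an automorphism of $L_i(Y)$. Extend this lift by the identity in the other degrees to an automorphism $A_\lambda$ of $L(Y)$.

The projector $e_\lambda=A_\lambda^{-1}eA_\lambda$ is congruent to $e$ modulo $t$. By (C) and (A) it defines a summand $U_\lambda$ of $M(Y)$, and $L(U_\lambda)=A_\lambda^{-1}L(U)$. A non-trivial decomposition of $U_\lambda$ would give a non-trivial rational projector of $L(U_\lambda)/p=L(U)/p$. This is excluded by \eqref{local}, so $U_\lambda$ is indecomposable.

An isomorphism $U_\lambda\to U_\mu$ gives a rational endomorphism $f=e_\mu fe_\lambda$ of $L(Y)$ such that $A_\mu fA_\lambda^{-1}$ restricts to a graded automorphism of the lattice $L(U)$. This automorphism has determinant $\pm1$ in each degree. Modulo $t$ the map $f$ coincides with $f'=efe$, which is a rational endomorphism of $L(U)$. Also, $A_\lambda$ acts on $L(U)/t$ with determinant $\lambda$, and acts trivially in degree $0$. Therefore
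$$\mult f'\equiv\pm1\qquad\text{and}\qquad\mu\lambda^{-1}\det f'\equiv\pm1\pmod t.$$
By \eqref{cong} the first congruence gives $\det f'\equiv\pm1\pmod{p^b}$. The second one then gives $\lambda\equiv\pm\mu\pmod{p^b}$.

Each $U_\lambda$ belongs to a complete decomposition of $M(Y)$, in which it is the only summand with $L_0\ne0$. If $p^b>4$, there are units modulo $p^b$ other than $\pm1$, and the last assertion follows.
\end{proof}

\begin{thm}\label{main}
Let $G$ be an adjoint semisimple group of inner type, of rank $r$ and torsion index $t$.
\begin{enumerate}
\item[1)] If $t\le4$, then the Krull-Schmidt principle holds for every product of flag varieties of $G$.
\item[2)] Let $t>4$. If $t=8$, assume in addition that $G$ is as in Proposition~\ref{eight}. Then the Krull-Schmidt principle fails for $B^3$, and for $X^n$ whenever $X$ is a faithful flag variety and $n\ge3r$. If moreover $G$ is simple, it fails for $B$.
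\end{enumerate}
\end{thm}

\begin{proof}
1) For $t=1$ all the motives in question are split, by (A) and (C). Let $t\in\{2,3,4\}$ and let $p$ be its prime divisor. By (D) and (B), the summands of two complete decompositions of $M(Y)$ can be matched so that corresponding summands $M$ and $N$ are isomorphic modulo $p$. We show that $M\simeq N$, arguing as in \cite[\S2]{PSZ}.

Choose rational homomorphisms $f\colon L(M)\to L(N)$ and $g\colon L(N)\to L(M)$ which are mutually inverse modulo $p$. If $t=4$, replace $g$ by $gfg$. Then $f$ and $g$ are mutually inverse modulo $t$. Since $(\Z/t\Z)^\times=\{\pm1\}$, the maps $\GL_n(\Z)\to\GL_n(\Z/t\Z)$ are surjective. So there is a graded isomorphism $f'\colon L(M)\to L(N)$ congruent to $f$ modulo $t$, and its inverse is congruent to $g$. Both $f'$ and its inverse are rational by (C), and $M\simeq N$ by (A).

2) If $t$ is not a prime power, then even the relative principle fails, by Theorem~\ref{relative}. So let $t=p^a$. By Theorem~\ref{det} and Proposition~\ref{eight}, the congruence \eqref{cong} holds with $p^b>4$ for every upper summand $U$ of $M(B)$. Since $t$ divides $\rk L(U)$, we have $L_i(U)\ne0$ for some $i$ with $1\le i\le\dim B$.

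By (E) the motive $M(B\times B)$ contains $M(B)\oplus M(B)(1)$. Take $U$ inside the first summand. The complement of $U$ is non-zero in all degrees $1,\ldots,\dim B$, so Proposition~\ref{twist} applies. Thus the principle fails for $B\times B$, hence for $B^3$, and by Lemma~\ref{powers} for $X^n$.

Let $G$ be simple. Since $t>2$, its rank is at least $2$, so there are simple roots $\alpha,\beta$ with $\langle\beta,\alpha^\vee\rangle=-1$. The line bundle on $B$ attached to the root $\beta$ is defined over $F$ and has degree $\pm1$ on the fibers of the conic bundle $B\to X_{\{\alpha\}}$. Hence this conic bundle is a projective bundle, and
$$M(B)\simeq M(X_{\{\alpha\}})\oplus M(X_{\{\alpha\}})(1).$$
Take $U$ inside the first summand. Its complement is again non-zero in all degrees $1,\ldots,\dim B$, and Proposition~\ref{twist} applies to $Y=B$.
\end{proof}

\begin{rem}
For $t=p^a>4$ the proof gives at least $p^{b-1}(p-1)/2$ complete decompositions of $M(B\times B)$ which are pairwise non-isomorphic. This number tends to infinity with $t$, although by Theorem~\ref{relative} all these decompositions agree over $\bar F$.
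\end{rem}

\begin{rem}
To remove the extra assumption for $t=8$ it would suffice to show that $\tr(g^2)\equiv0\pmod{16}$ for every rational endomorphism $g$ of $L(U)$ with $\mult g=0$. We do not know whether this is always true.
\end{rem}

\section{Classification by Dynkin type}\label{sectypes}

We say that one of the two principles {\it holds in type} $\Phi$ if it holds for every flag variety of every simple group of inner type $\Phi$ over every field. We use the identifications $\mathrm B_2=\mathrm C_2$ and $\mathrm D_3=\mathrm A_3$.

\begin{thm}\label{types}
\begin{enumerate}
\item[1)] The Krull-Schmidt principle holds exactly in the types $\mathrm A_1$, $\mathrm A_2$, $\mathrm A_3$, $\mathrm G_2$, and $\mathrm C_n$ with $4\nmid n$.
\item[2)] The relative Krull-Schmidt principle holds exactly in the types $\mathrm B_n$, $\mathrm C_n$, $\mathrm D_n$, $\mathrm G_2$, and $\mathrm A_n$ with $n+1$ a prime power.
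\end{enumerate}
\end{thm}

\begin{proof}
We apply Theorems~\ref{relative} and~\ref{main} type by type. All the examples below are taken over fields of characteristic $0$.

In type $\mathrm A_n$ the torsion index divides $n+1$, and it equals $n+1$ for the group of a division algebra. For $n=7$ this group is covered by Proposition~\ref{eight}~a).

A group of type $\mathrm C_n$ is given by an algebra $A$ of degree $2n$ with a symplectic involution, and it splits exactly when $A$ does. So $t=\ind A$ is a power of $2$ dividing $2n$. If $4\nmid n$, then $t\le4$. If $4\mid n$, take $A=\mathrm M_{n/4}(D)$, where $D$ is a division algebra which is a tensor product of three quaternion algebras. This group is covered by Proposition~\ref{eight}~a).

In the types $\mathrm B_n$ and $\mathrm D_n$ the torsion index is a power of $2$. For $m\ge3$ let $q$ be the diagonal form of dimension $2m+1$ whose coefficients are independent variables. It is split by $m$ successive quadratic extensions, and its even Clifford algebra is a division algebra of degree $2^m$. So its group, of type $\mathrm B_m$, has $t=2^m$. The form $q\perp\langle c\rangle$ of trivial discriminant has the same splitting fields as $q$, and gives a group of inner type $\mathrm D_{m+1}$ with $t=2^m$. For $m=3$ both groups are covered by Proposition~\ref{eight}~b).

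In type $\mathrm G_2$ we have $t\le2$. In each of the types $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ the group defined by a generic torsor has torsion index divisible by $6$ (see \cite{To}).
\end{proof}

\begin{example}
Let $Q$ be the quadric of the form $q$ of dimension $2m+1\ge7$ used above. By Vishik's theorem the Krull-Schmidt principle holds for $Q$. By Theorem~\ref{main} it fails for $Q^n$ with $n\ge3m$. For the quadric of a form of dimension $3$ or $5$ we have $t\le4$, so it holds for all powers.
\end{example}

\begin{example}
Let $C_1,\ldots,C_4$ be the conics of four quaternion algebras whose tensor product is a division algebra. Then $C_1\times\ldots\times C_4\times\mathbb P^1$ is the variety of Borel subgroups of a group with $t=16$, and its motive has the form $M\oplus M(1)$. By Proposition~\ref{twist} the Krull-Schmidt principle fails for this product of five curves of genus $0$.
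\end{example}

\end{document}
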